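\documentclass{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\TF}{\mathcal T}

\theoremstyle{plain}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lem}[Tm]{Lemma}
\newtheorem{Cor}[Tm]{Corollary}

\begin{document}

\title{Barnette's tree theorem and infinite planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnette proved that every finite $3$-connected planar graph has a spanning tree of maximum degree at most~$3$. We show that this is false for infinite graphs, even for graphs of bounded degree. We also determine the correct bounds: every $3$-connected planar graph, locally finite or not, has a spanning tree of maximum degree at most~$4$, and every $4$-connected one has a spanning tree of maximum degree at most~$3$.
\end{abstract}

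\section{Introduction}

Barnette~\cite{B} proved in 1966 that every finite $3$-connected planar graph has a $3$-tree.
(A {\em $k$-tree} of a graph is a spanning tree of maximum degree at most~$k$.)
The question whether this holds for infinite graphs, see~\cite[Section~1]{BE}, has been answered positively in three cases.
Jung~\cite{J} did so for locally finite graphs that can be drawn in the plane without accumulation points of vertices.
Timar's results on spanning walks~\cite{T} cover the locally finite graphs with at most two ends.
Biebighauser and Ellingham~\cite{BE} allowed vertices of infinite degree, provided that the deletion of finitely many vertices never leaves two infinite components.
Our first theorem shows that the answer is negative in general.

\begin{Tm}\label{Counter}
There is a $3$-connected planar graph of maximum degree~$8$ in which every spanning tree has infinitely many vertices of degree at least~$4$.
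\end{Tm}

The graph is built from copies of one tree on ten vertices, which are arranged along a regular tree.
Its construction combines two older ideas.
One is to fill every face of a triangulation, as Moon and Moser~\cite{MM} did to obtain planar graphs without long paths.
The other, due to Aharoni and Thomassen~\cite{AT}, is to build an infinite graph recursively so that every finite path between two given vertices meets an obstruction; see Georgakopoulos~\cite{G} for related planar graphs.

\bigskip

This leaves the problem of finding the correct bound.
To our knowledge no finite bound was known that holds for all $3$-connected planar graphs.
For $4$-connected planar graphs with one or two ends, Dean, Thomas and Yu~\cite{DTY} and Yu~\cite{Y} found spanning rays and double rays.
Our second theorem needs no assumption on the degrees, the ends or the drawing.
A {\em $3$-separator} is a set of three vertices whose deletion disconnects the graph.

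\begin{Tm}\label{Planar}
Every $3$-connected planar graph $G$ has a $4$-tree in which every vertex of degree~$4$ lies in a $3$-separator of~$G$.
If $G$ is locally finite, then this tree can be chosen to be end-faithful.
\end{Tm}

In particular, every $4$-connected planar graph has a $3$-tree.
This is best possible, too: a graph with a $2$-tree has at most two ends, while there are $4$-connected planar graphs with infinitely many ends~\cite{G}.

\bigskip

The usual compactness arguments do not prove Theorem~\ref{Planar}, because a limit of trees need not be connected.
We show that, in any countable graph, connectedness can be secured by allowing one more edge at every vertex.
Call a function $f\colon V(G)\to\nat$ {\em finitely attainable} if every finite set $X\sub V(G)$ lies in a finite connected subgraph of~$G$ in which each $v\in X$ has degree at most $f(v)$.

\begin{Tm}\label{Transfer}
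Let $G$ be a countable graph and let $f\colon V(G)\to\nat$ be finitely attainable.
Then $G$ has a spanning tree $T$ with $d_T(v)\le f(v)+1$ for all vertices~$v$.
If $G$ is locally finite, then $T$ can be chosen to be end-faithful.
\end{Tm}

The additional edge cannot be avoided: by Lemma~\ref{Attainable} below, the constant function~$3$ is finitely attainable in the graph of Theorem~\ref{Counter}.

\section{Preliminaries}

\subsection{Ends and spanning trees}

All graphs are simple unless we call them multigraphs, and undefined terms are as in~\cite{D}.
An {\em end} of a graph is a class of rays, where two rays belong to the same class if, after the deletion of any finite vertex set, they have tails in a common component.
A spanning tree $T$ of~$G$ with root $r$ is {\em end-faithful} if every end of~$G$ contains exactly one ray of~$T$ that starts at~$r$.
If $G$ is locally finite, then by the star-comb lemma \cite[Lemma~8.2.2]{D} every end contains at least one such ray, whichever spanning tree we take.

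In a tree with root $r$ we write $u\le v$ if $u$ lies on the path from $r$ to~$v$.
The words {\em chain}, {\em comparable} and {\em child} refer to this order.

\subsection{Planar graphs}

A countable graph is planar if all its finite subgraphs are planar~\cite{DS}.
The following fact is well known, and we include its short proof.

\begin{Lem}\label{Countable}
Every $3$-connected planar graph $G$ is countable.
\end{Lem}

\begin{proof}
For each set $A$ of three vertices choose a maximal family of disjoint finite connected subgraphs of $G-A$, each of which contains a neighbour of every vertex of~$A$.
The family has at most two members, as $G$ has no $K_{3,3}$ minor.
Hence there is a countable set $U$ of at least three vertices that contains, with every such $A\sub U$, the vertices of all members of its family.
A component of $G-U$ would have a set $A$ of three neighbours in~$U$, and a finite connected subgraph of this component could be added to the family of~$A$.
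So $U=V(G)$.
\end{proof}

We use the following theorem of Gao, Richter and Yu.

\begin{Tm}[\cite{GRY}]\label{Walk}
Every finite $3$-connected planar graph has a closed walk that visits every vertex once or twice, and for which every vertex visited twice lies in a $3$-separator.\qed
\end{Tm}

As Jackson and Wormald~\cite{JW} observed, such walks yield trees.

\begin{Cor}\label{FiniteTree}
Every finite $3$-connected planar graph has a $3$-tree in which every vertex of degree~$3$ lies in a $3$-separator of the graph.
\end{Cor}

\begin{proof}
Follow the walk of Theorem~\ref{Walk} and keep, for every vertex other than the initial one, the edge along which it is first reached.
These edges form a spanning tree, and a vertex visited $j$ times has degree at most $j+1$ in it.
\end{proof}

\section{A tree-like planar graph without a 3-tree}

In this section we construct the graph of Theorem~\ref{Counter}.

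Let $H$ be the graph with vertices $c$ and $a_i^j$, where $i\in{\mathbb Z}_3$ and $j\in\{1,2,3\}$, and with the edges
$$ca_i^1,\qquad a_i^ja_{i+1}^j\quad (j=1,2,3),\qquad a_i^ja_i^{j+1},\ a_i^ja_{i+1}^{j+1}\quad (j=1,2).$$
We draw the triangles $a_0^ja_1^ja_2^j$ concentrically around~$c$.
Then $H$ is a plane triangulation with $10$ vertices and $16$ faces.
In particular, it is $3$-connected.
Its outer face has the vertices $x_i:=a_i^3$.
For each of the $15$ inner faces $\varphi$ we fix an enumeration $\varphi_0,\varphi_1,\varphi_2$ of its vertices.
Let $L$ be the spanning tree of~$H$ formed by the three paths $ca_i^1a_i^2a_i^3$.
Any two of $x_0,x_1,x_2$ have distance~$6$ in~$L$.

Let $\TF$ be the $16$-regular tree, whose vertices we call {\em nodes}, and fix one of its ends.
The {\em parent} of a node $t$ is its neighbour in the direction of that end.
The other $15$ neighbours are its {\em successors}.
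We index them by the inner faces of~$H$ and write $t_\varphi$ for the successor with index~$\varphi$.

For the rest of this section, $G$ is the graph on $V(H)\times V(\TF)$ with the following edges:
\begin{enumerate}[(i)]
\item $(u,t)(v,t)$ for every edge $uv$ of~$L$ and every node $t$;
\item $(\varphi_i,t)(x_i,t_\varphi)$ for every inner face $\varphi$, every $i\in{\mathbb Z}_3$ and every node $t$.
\end{enumerate}
Thus the set $V_t:=V(H)\times\{t\}$ induces a copy of~$L$.
The other edges of~$H$ are not copied: they only serve to define the faces.
The three vertices $(x_i,t)$ are the {\em terminals} of~$t$.

The $16$ neighbours of a node $t$ correspond to the faces of~$H$, the parent corresponding to the outer face.
If $s$ is such a neighbour, then there are exactly three edges between $V_t$ and $V_s$.
They are disjoint, and their endvertices in~$V_t$ are the copies of the vertices of the face that corresponds to~$s$.
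Since $L$ is connected, $G-V_t$ has exactly $16$ components, one for each component of $\TF-t$ and hence one for each face of~$H$.
We call them the {\em branches} at~$t$.
Let $G_t$ be the subgraph induced by $V_t$ and the $15$ branches of the inner faces.
Then the branch at~$t$ of an inner face $\varphi$ is $G_{t_\varphi}$.

\begin{Lem}\label{IsPlanar}
The graph $G$ is planar and has maximum degree~$8$.
\end{Lem}

\begin{proof}
The vertex $(v,t)$ is incident with one edge of type~(ii) for each face of~$H$ at~$v$.
So its degree is $d_L(v)+d_H(v)$.
For $v=c,a_i^1,a_i^2,a_i^3$ this equals $6,7,8,5$, respectively.

For planarity it suffices to draw the subgraph induced by the sets $V_t$ with $t$ in a given finite subtree of~$\TF$.
We draw it with copies of~$H$ in place of the copies of~$L$.
Begin with the copy for the unique node whose parent is not in the subtree.
Once the copy for $t$ has been drawn, put the copy for $t_\varphi$ inside its face~$\varphi$.
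After reflecting the new copy if necessary, its terminals appear in the same cyclic order as $\varphi_0,\varphi_1,\varphi_2$.
Then the three edges between the two copies can be added without crossings.
\end{proof}

\begin{Lem}\label{IsConnected}
The graph $G$ is $3$-connected.
\end{Lem}

\begin{proof}
Let $Y$ be a set of at most two vertices.
For adjacent nodes $s$ and~$t$, one of the three disjoint edges between $V_s$ and $V_t$ avoids~$Y$.
So it is enough to show, for every node $t$, that $V_t\sm Y$ lies in one component of $G-Y$.

Identify $V_t$ with $V(H)$, and call a face of~$H$ {\em intact} if its branch at~$t$ avoids~$Y$.
Any two vertices of $V_t\sm Y$ on an intact face are joined in $G-Y$ through its branch.
If at most one face is not intact, then every edge of~$H$ lies on an intact face, and the assertion holds because $H-(Y\cap V_t)$ is connected.
Otherwise exactly two faces are not intact and $Y\cap V_t=\emptyset$.
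These two faces share at most one edge, and all other edges lie on intact faces.
As $H$ remains connected when one edge is deleted, the assertion holds again.
\end{proof}

The many branches at a node leave a $3$-tree little room for edges of type~(i).

\begin{Lem}\label{FiveEdges}
Let $T$ be a spanning tree of~$G$ and let $t$ be a node such that all vertices of~$V_t$ have degree at most~$3$ in~$T$.
Then $T[V_t]$ has at most five edges.
\end{Lem}

\begin{proof}
In $T$, identify the vertices of each branch at~$t$ to a single vertex and delete the loops.
The result is a connected multigraph on $10+16$ vertices, whose edges are the edges of~$T$ incident with~$V_t$.
So there are at least $25$ such edges.
Those of $T[V_t]$ count twice in the degree sum of~$V_t$, and hence
$$25+|E(T[V_t])|\le\sum_{v\in V_t}d_T(v)\le 30.$$
The assertion follows.
\end{proof}

\begin{Lem}\label{NoPassage}
Let $T$ be a spanning tree of~$G$ and let $t$ be a node such that all vertices of~$G_t$ have degree at most~$3$ in~$T$.
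Then no path in $T\cap G_t$ joins two distinct terminals of~$t$.
\end{Lem}

\begin{proof}
Suppose not.
Among all nodes $t$ that satisfy the assumption and all such paths $P$, choose a pair for which $P$ is shortest.
If $P$ has a vertex outside $V_t$, then it enters and leaves $G_s$ for some successor $s$ of~$t$.
It does so along two disjoint edges, each incident with a terminal of~$s$.
So a proper subpath of~$P$ joins two distinct terminals of~$s$ in $T\cap G_s$.
Since $G_s\sub G_t$, this contradicts our choice.
Thus $P$ lies in the copy of~$L$ on~$V_t$.
But then it has six edges, contrary to Lemma~\ref{FiveEdges}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Counter}]
By Lemmas~\ref{IsPlanar} and~\ref{IsConnected}, the graph $G$ is planar and $3$-connected and has maximum degree~$8$.
Suppose that a spanning tree $T$ of~$G$ has only finitely many vertices of degree at least~$4$.
There are infinitely many pairwise disjoint graphs $G_t$, so we may fix a node $t$ for which $G_t$ contains none of these vertices.

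By Lemma~\ref{FiveEdges}, the forest $T[V_t]$ has at least five components.
One of them, $C$ say, contains no terminal of~$t$.
As $T$ is connected, it contains a path from $C$ to $V_t\sm V(C)$ with no inner vertex in~$V_t$.
This path is not a single edge, and its interior lies in one branch at~$t$.
Only terminals have neighbours in the branch of the outer face, so that branch is $G_s$ for a successor $s$ of~$t$.
The first and the last edge of the path are two of the three disjoint edges between $V_t$ and~$V_s$.
Hence its interior joins two distinct terminals of~$s$ in $T\cap G_s$.
This contradicts Lemma~\ref{NoPassage}.
\end{proof}

A spanning subgraph with finitely many components can be made connected by adding finitely many edges.
So we also obtain the following.

\begin{Cor}
Every spanning subgraph of~$G$ of maximum degree at most~$3$ has infinitely many components.\qed
\end{Cor}

\section{From finite subgraphs to spanning trees}

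In this section we prove Theorem~\ref{Transfer}.
It is trivial for finite graphs, so until its proof is complete let $G$ be a countably infinite graph and let $f$ be finitely attainable.
In particular, $G$ is connected.
We fix an enumeration $v_0,v_1,\ldots$ of $V(G)$ and put $X_n:=\{v_0,\ldots,v_n\}$.

Let $S$ be a finite tree in~$G$ and let $X\sub V(G)$ be finite.
An {\em $X$-forest for~$S$} is a finite forest $F\sub G$ with $X\cup V(S)\sub V(F)$ such that
\begin{enumerate}[(F1)]
\item every component of~$F$ contains exactly one vertex of~$S$;
\item $d_F(v)\le f(v)$ for all $v\in X\sm V(S)$;
\item $d_F(v)+d_S(v)\le f(v)+1$ for all $v\in V(S)$.
\end{enumerate}
It is then also an $X'$-forest for~$S$ for every $X'\sub X$.
We call $S$ {\em extendable} if it has an $X$-forest for every finite~$X$.
Since $f$ is finitely attainable, every tree with just one vertex is extendable.

\begin{Lem}\label{Extend}
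For every extendable tree $S$ and every vertex $z\notin V(S)$ there is an extendable tree $S'\supseteq S$ that contains~$z$.
\end{Lem}

\begin{proof}
For every $n$ with $z\in X_n$ let $F_n$ be an $X_n$-forest for~$S$.
As $S$ is finite, there are a vertex $v\in V(S)$ and an infinite set $N\sub\nat$ such that $v$ and $z$ lie in the same component of~$F_n$ for all $n\in N$.
Let $P$ be the $v$--$z$ path in one of these forests.
By~(F1) it meets $S$ only in~$v$, so $S':=S\cup P$ is a tree.

Given a finite set $X$, choose $n\in N$ with $X\cup V(P)\sub X_n$.
The $v$--$z$ path in~$F_n$ need not be~$P$.
Delete its edge at~$v$ from~$F_n$.
Every component of the resulting forest contains exactly one vertex of $V(S)\cup\{z\}$, which we take as its root.
Next delete, for all inner vertices $w$ of~$P$ simultaneously, the first edge of the path from $w$ to its root.
We obtain a forest $F$ in which every component contains exactly one vertex of~$S'$.

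So $F$ satisfies (F1) for~$S'$, and it inherits (F2) from~$F_n$.
It also inherits (F3) at all vertices of $S-v$.
The vertex $v$ has gained one edge in the tree and lost at least one in the forest.
An inner vertex $w$ of~$P$ satisfies $d_F(w)\le f(w)-1$ and $d_{S'}(w)=2$.
Finally, $d_F(z)\le f(z)$ and $d_{S'}(z)=1$.
Thus (F3) holds, and $F$ is an $X$-forest for~$S'$.
\end{proof}

If $G$ is locally finite, we can decide in advance along which edges the tree may branch.
This will give us control over its rays.

\begin{Lem}\label{Children}
If $G$ is locally finite, then we can assign to every vertex $v$ a set $A(v)$ of its neighbours such that
\begin{enumerate}[(a)]
\item $|A(v_0)|\le f(v_0)$, and $|A(v)|\le f(v)-1$ for all $v\ne v_0$;
\item for every finite vertex set $R$ with $v_0\in R$ and every component $K$ of $G-R$ there is a vertex $v\in R$ for which $A(v)$ meets~$K$.
\end{enumerate}
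\end{Lem}

\begin{proof}
For every $n$ choose a finite tree $T_n\sub G$ that contains $X_n$ and in which each $v\in X_n$ has degree at most $f(v)$.
Take $v_0$ as its root.
Every vertex has only finitely many possible sets of children.
By a diagonal argument there is an infinite set $N\sub\nat$ such that each vertex $v$ has the same set $A(v)$ of children in~$T_n$ for all but finitely many $n\in N$.
These sets satisfy~(a).

For (b), choose $n\in N$ so large that $T_n$ contains $R$ and a vertex of~$K$, and that $A(v)$ is the set of children of~$v$ in~$T_n$ for every $v\in R$.
A path in~$T_n$ from $v_0$ to~$K$ enters $K$ along an edge from a vertex of~$R$ to one of its children.
\end{proof}

The next proof follows the pattern of the standard construction of normal spanning trees, see~\cite[Section~8.2]{D}.

\begin{Lem}\label{Faithful}
If $G$ is locally finite, then it has an end-faithful spanning tree $T$ with $d_T(v)\le f(v)+1$ for all vertices~$v$.
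\end{Lem}

\begin{proof}
Take the sets $A(v)$ of Lemma~\ref{Children}.
Given a finite tree $S\sub G$ with root $v_0$ and a component $K$ of $G-V(S)$, call $v\in V(S)$ a {\em gate} of~$K$ if $A(v)$ meets~$K$.
By~(b), every such component has a gate.
We construct finite trees $S_0\sub S_1\sub\ldots$ with root~$v_0$ such that
\begin{itemize}
\item[$(*)$] the gates of each component of $G-V(S_n)$ form a chain in~$S_n$.
\end{itemize}

Let $S_0$ consist of~$v_0$.
Given $S_n$, let $z$ be the first vertex in our enumeration that is not in~$S_n$.
Let $K$ be the component of $G-V(S_n)$ containing $z$, and let $v$ be the greatest gate of~$K$.
Choose $u\in A(v)\cap V(K)$ and a $u$--$z$ path $P$ in~$K$.
We obtain $S_{n+1}$ from~$S_n$ by adding the edge $vu$ and the path~$P$.
Consider a component of $G-V(S_{n+1})$.
If it is not contained in~$K$, then it is a component of $G-V(S_n)$ and its gates have not changed.
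If it is contained in~$K$, then each of its gates lies on~$P$ or is a gate of~$K$.
All these vertices lie on the $v_0$--$z$ path in~$S_{n+1}$.
So $(*)$ is preserved.

The union $T$ of the trees $S_n$ is a spanning tree of~$G$.
By construction,
\begin{itemize}
\item[$(**)$] if $qq'$ is an edge of~$T$ with $q\in V(S_n)$ and $q'\notin V(S_n)$, then $q'\in A(q)$.
\end{itemize}
A vertex $w\ne v_0$ has degree at most~$2$ in the first tree $S_n$ that contains it.
Hence $d_T(w)\le 2+|A(w)|\le f(w)+1$.
Similarly, $d_T(v_0)\le f(v_0)$.

It remains to show that two distinct rays $Q_1,Q_2$ of~$T$ that start at~$v_0$ cannot lie in the same end of~$G$.
Suppose they do.
They meet in a finite path~$W$.
Choose $n$ such that $S_n$ contains $W$ and all neighbours of~$W$ in~$G$.
Both rays have tails in one component $K$ of $G-V(S_n)$.
The ray $Q_i$ meets $S_n$ in an initial segment, whose last vertex $q_i$ is not on~$W$, and the rest of~$Q_i$ lies in~$K$.
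By $(**)$, both $q_1$ and $q_2$ are gates of~$K$.
But they are not comparable, which contradicts~$(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Transfer}]
By Lemma~\ref{Extend} there are extendable trees $S_0\sub S_1\sub\ldots$ with $v_n\in V(S_n)$ for all~$n$.
Their union is a spanning tree, and by~(F3) every vertex $v$ has degree at most $f(v)+1$ in it.
The statement about locally finite graphs is Lemma~\ref{Faithful}.
\end{proof}

Here is an application that does not involve planarity.
Win~\cite{W} proved for $k\ge2$ that a finite connected graph has a $k$-tree if the deletion of any vertex set $Y$ leaves at most $(k-2)|Y|+2$ components.

\begin{Cor}\label{Win}
Let $k\ge 2$ and let $G$ be a connected countable graph such that $G-Y$ has at most $(k-2)|Y|+2$ components for every finite vertex set~$Y$.
Then $G$ has a $(k+1)$-tree.
\end{Cor}

\begin{proof}
Given a non-empty finite set $X\sub V(G)$, join two of its vertices whenever $G$ contains a path between them with no inner vertex in~$X$.
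The resulting graph $G'$ on~$X$ is connected.
For $Y\sub X$, distinct components of $G'-Y$ lie in distinct components of $G-Y$.
So $G'$ has a $k$-tree by Win's theorem.
Replacing its edges by corresponding paths of~$G$, we see that the constant function $k$ is finitely attainable.
Now apply Theorem~\ref{Transfer}.
\end{proof}

We do not know whether $k+1$ can be replaced by~$k$ in Corollary~\ref{Win}.

\section{Spanning trees of planar graphs}

Let $G$ now be an arbitrary infinite $3$-connected planar graph.
Put $f(v):=3$ if $v$ lies in a $3$-separator of~$G$, and $f(v):=2$ otherwise.
In the second case $G-v$ is $3$-connected.

We want to show that $f$ is finitely attainable.
Corollary~\ref{FiniteTree} does not apply directly, because $G$ need not have any finite $3$-connected subgraph.
We therefore pass to finite graphs whose edges stand for paths of~$G$.
These paths are allowed to meet each other outside a given finite set.

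\begin{Lem}\label{Model}
For every finite set $X\sub V(G)$ with $|X|\ge5$ there is a finite $3$-connected planar graph $M$ with $X\sub V(M)\sub V(G)$ such that
\begin{enumerate}[(i)]
\item for every edge $ab$ of~$M$ there is an $a$--$b$ path in~$G$ with no inner vertex in~$X$;
\item no vertex $v\in X$ with $f(v)=2$ lies in a $3$-separator of~$M$.
\end{enumerate}
\end{Lem}

\begin{proof}
Call a vertex set $Y$ {\em small} if $|Y|\le2$, or if $|Y|=3$ and $Y$ contains some $v\in X$ with $f(v)=2$.
Call a finite planar graph $M$ with $X\sub V(M)\sub V(G)$ {\em admissible} if it satisfies~(i) and if, for every small set $Y\sub V(M)$, all vertices of $X\sm Y$ lie in one component of $M-Y$.

We first find an admissible graph.
By Menger's theorem, any two non-adjacent vertices $x,y\in X$ are joined by three internally disjoint paths in~$G$.
They are also joined by three such paths in $G-v$ for each $v\in X\sm\{x,y\}$ with $f(v)=2$.
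Choose paths in this way for all $x,y$ and~$v$.
Their union with $G[X]$ is admissible.

Let $M$ be an admissible graph with as few vertices as possible.
We claim that for every set $Y$ of at most three vertices, every component of $M-Y$ meets~$X$.
Suppose that some component $C$ does not.
Let $M'$ arise from~$M$ by deleting $C$ and making the neighbours of~$C$, of which there are at most three, pairwise adjacent.
We can obtain $M'$ by contracting $C$ to a vertex of degree at most~$3$ and then replacing this vertex by a complete graph on its neighbours.
Both steps preserve planarity.
For a new edge $ab$, take an $a$--$b$ path in~$M$ with all inner vertices in~$C$ and replace its edges by the paths given by~(i).
This is an $a$--$b$ walk in~$G$ with no inner vertex in~$X$, so $M'$ satisfies~(i).
Finally, every path in~$M$ between two vertices of~$X$ can be shortened to a path in~$M'$ that has the same endvertices and uses no new vertex.
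Hence $M'$ is admissible.
This contradicts the choice of~$M$ and proves the claim.

By the claim and the definition of admissibility, $M-Y$ is connected for every small set~$Y$.
As $M$ has at least five vertices, it is $3$-connected and satisfies~(ii).
\end{proof}

\begin{Lem}\label{Attainable}
The function $f$ is finitely attainable.
\end{Lem}

\begin{proof}
Let $X\sub V(G)$ be finite.
By enlarging $X$ we may assume that $|X|\ge5$.
Apply Corollary~\ref{FiniteTree} to the graph $M$ of Lemma~\ref{Model}.
By~(ii) we obtain a spanning tree $T$ of~$M$ with $d_T(v)\le f(v)$ for all $v\in X$.
For each edge of~$T$ choose a path in~$G$ as in~(i).
The union of these paths is a finite connected subgraph of~$G$ that contains~$X$.
A vertex $v\in X$ is an endvertex of $d_T(v)$ of the paths and an inner vertex of none.
So its degree in their union is at most $f(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Planar}]
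For finite graphs the theorem follows from Corollary~\ref{FiniteTree}.
An infinite $3$-connected planar graph $G$ is countable by Lemma~\ref{Countable}.
By Lemma~\ref{Attainable} and Theorem~\ref{Transfer} it has a spanning tree, end-faithful if $G$ is locally finite, in which every vertex $v$ has degree at most $f(v)+1$.
This bound is~$4$ if $v$ lies in a $3$-separator of~$G$, and it is~$3$ otherwise.
\end{proof}

Since a $4$-connected graph has no $3$-separator, Barnette's bound does hold for these graphs.

\begin{Cor}
Every $4$-connected planar graph has a $3$-tree.
If the graph is locally finite, then it has an end-faithful $3$-tree.\qed
\end{Cor}

\end{document}
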